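# Matching conditions and the minimum size of a static mass with quadrupole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate how close to the singularity $r=2m$ the Zipoy–Voorhees metric with parameter $\delta=1-q$ can be matched to a smooth static interior. No symmetry or equation of state is imposed on the interior. We prove that under the null energy condition the singularity can be approached arbitrarily closely if and only if $1/2\le\delta\le2$. Under the weak energy condition there is a minimum radius larger than $2m$ for every $q\neq0$. We determine $r(r-2m)$ at this radius up to absolute constant factors for all $\delta>0$, and show that for small $q$ the radius is $2m+(1+o(1))\,mq^4/8$. It is always smaller than the radius selected by the $C^3$ matching condition.

*Keywords:* Matching conditions; energy conditions; Zipoy–Voorhees metric.

## I. Introduction

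A model of a compact object in general relativity consists of a vacuum exterior and a regular interior, which together satisfy Einstein's equations $R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi T_{\mu\nu}$. If the object is not spherical, the continuation of its exterior usually contains naked singularities. The matter must cover them, and one would like to know how much space it needs to do so.

The simplest example is the Zipoy–Voorhees (ZV) metric [1, 2], which is singular at $r=2m$. Quevedo [3] proposed that the minimum matching radius is the outermost extremum of the curvature eigenvalues, now called the repulsion radius. He supported this $C^3$ condition with a numerical perfect fluid interior of constant density. The proposal was developed in Refs. [4, 5]. The numerical model cannot be exact, however, because static stars of uniform density are spherical [6].

Anisotropic interiors were constructed in Refs. [7–10], and the compactness limit of such sources is posed as a problem in Ref. [11]. The closest work to ours is that of Saito and Yoshida [12], who joined the ZV and Curzon metrics to a flat core across a thin shell. They found a lower bound on the size of these shells and examined the energy conditions. All these results concern particular families of interiors.

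In this work, we consider all static interiors at once. A *source of radius* $r_0$ is a smooth spacetime $-N^2dt^2+g$, with $N>0$, whose connected orientable spatial slice consists of the ZV region $r>r_0$ and a compact remainder. The matching is thus $C^\infty$, and the curvature eigenvalues are automatically continuous. We write

$$x=r/m-1,\qquad s=\sqrt{x^2-1},\qquad \delta=1-q>0 .$$

Let $x_N\le x_W\le x_D$ be the infima of $x$ over sources obeying the null, weak and dominant energy conditions, and let $s_N$, $s_W$ be the corresponding values of $s$. We prove the following statements, in which $c$ and $C$ are positive absolute constants.

**(A)** $x_N=1$ if and only if $1/2\le\delta\le2$. For $\delta>2$, one has $c(\delta-2)\le x_N-1\le\delta-2$.

**(B)** $x_W=1$ if and only if $\delta=1$. With $E=(1-\delta)^{2/\delta^2}$,

$$\frac E6\le s_W\le 2E\quad(\delta<1),\qquad c\,\frac{(\delta-1)^2}{\delta}\le s_W\le C\,\frac{(\delta-1)^2}{\delta}\quad(\delta>1).$$

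Moreover, $s_W/E\to1$ as $\delta\to0$, and $s_W/(\delta-1)^2\to1/2$ as $\delta\to1$.

**(C)** For every $\delta\ne1$ there are sources strictly inside the repulsion radius that obey the weak and strong conditions. For $\delta\ge1.02$ they can also obey the dominant condition.

A source of radius $r_0$ is also a source of any larger radius. To bound an infimum from below, it is therefore enough to exclude one radius.

## II. The exterior solution

With $x=\cosh\xi$, $y=\cos\theta$ and $p=1-\delta^2$, the ZV metric of mass $M=m\delta$ reads

$$ds^2=-N^2dt^2+a^2\left[w^2(d\xi^2+d\theta^2)+\sin^2\theta\,d\varphi^2\right],$$

$$N=\Big(\frac{x-1}{x+1}\Big)^{\delta/2},\qquad a=\frac{ms}{N},\qquad w^2=\Big(1+\frac{\sin^2\theta}{s^2}\Big)^{p}.$$

It is prolate for $\delta<1$ and oblate for $\delta>1$.

Consider a surface with outward normal $n$, metric $\gamma$ and second fundamental form $h$. We put

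$$H=\operatorname{tr}h,\qquad \kappa_0=n(\ln N),\qquad k=h-\kappa_0\gamma .$$

Up to a positive factor, $k$ is the second fundamental form in the optical metric $g/N^2$.

On the equipotential $\Sigma_x=\{x=\text{const}\}$, a hat denotes multiplication by $aws$. Differentiating along $n=(aw)^{-1}\partial_\xi$, we obtain the principal values

$$\hat\kappa_0=\delta,\qquad \hat h_\theta=\frac{G-\delta(x-\delta)}{x},\qquad \hat h_\varphi=x-\delta,$$

$$\hat H=\frac{G+(x-\delta)^2}{x},\qquad \hat k_\theta=\hat H-x,\qquad \hat k_\varphi=x-2\delta, \tag{1}$$

where

$$G=s^2\,\frac{x^2-\delta^2y^2}{x^2-y^2}=s^2\Big(1+\frac{p\cos^2\theta}{s^2+\sin^2\theta}\Big). \tag{2}$$

The Gauss curvature of $\Sigma_x$ is $G/(aws)^2$. The function $G$ varies monotonically from $s^2$ at the equator to $x^2-\delta^2$ at the poles. Consequently,

$$k<0\ \text{ on }\Sigma_x\quad\text{if}\quad \delta\le1,\ x<2\delta,\qquad\text{or if}\quad \delta\ge1,\ |x-\delta|<1. \tag{3}$$

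Furthermore, $H>0$ on all of $\Sigma_x$ when $x>\delta$.

## III. Matching conditions

For a static metric, the null energy condition is equivalent to

$$Q:=\mathrm{Ric}(g)-\frac{\nabla^2N}{N}+\frac{\Delta N}{N}\,g\ \ge0 .$$

The weak condition requires in addition $\mathrm{Scal}(g)\ge0$.

### A. Sufficient conditions

Let an inner region $(-)$ and an outer region $(+)$ induce the same $\gamma$ and $N$ on a closed surface. The surface density $\sigma$ and stress $P$ of the resulting shell [13] satisfy

$$8\pi\sigma=H^--H^+,\qquad 8\pi(\sigma\gamma+P)=k^--k^+,\qquad 4\pi(\sigma+\operatorname{tr}P)=\kappa_0^+-\kappa_0^- .$$

We call the shell *admissible* if

$$H^->H^+,\qquad k^->k^+ . \tag{4}$$

Each energy condition defines a closed convex cone of tensors. For an admissible shell, the surface stress tensor $S$, regarded as a four-dimensional tensor, lies in the interior of the null and weak cones. It lies in the interior of the strong cone if also $\kappa_0^+>\kappa_0^-$. It lies in the interior of the dominant cone if $\sigma$ exceeds the moduli of the eigenvalues of $P$.

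*Suppose that both regions obey an energy condition and that $S$ lies in the interior of its cone. Then the shell can be replaced by an arbitrarily thin smooth static layer that obeys the condition.*

To prove this, we smooth along the normal, as Miao [14] did for scalar curvature. In Gaussian coordinates the two metrics are $dn^2+\Gamma_\pm(n)$. Extend both smoothly across $n=0$ and write $\Gamma_+-\Gamma_-=nD(n)$.

Let $\psi$ vanish for $n\le-\epsilon$, and let $\psi''$ be a smooth even bump of unit integral, supported in $[-\epsilon,\epsilon]$ and increasing on $(-\epsilon,0)$. Then $\psi(n)=n+\psi(-n)$, so that

$$\Gamma:=\Gamma_-+\psi(n)D=\Gamma_++\psi(-n)D .$$

Hence $\Gamma$ agrees with $\Gamma_\pm$ outside the layer. For $n\le0$ we have $\psi'\le\epsilon\psi''$ and $\psi\le\epsilon^2\psi''$.

Use the first expression for $\Gamma$ when $n\le0$ and the second when $n\ge0$. The terms of the Einstein tensor with two normal derivatives give $8\pi\psi''S$. Thus, in an orthonormal frame,

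$$T=T_\pm+\psi''\,\big(S+O(\epsilon)\big).$$

For small $\epsilon$ both summands belong to the cone, and so does $T$.

### B. Necessary conditions

Let $\Sigma$ bound a compact region $\Omega$, with $H>0$. We need two inequalities in which the geometry of $\Omega$ does not appear.

First, the Reilly formula of Li and Xia [15] states that, for a smooth function $U$ with boundary value $z$,

$$\int_\Omega N^3\Big[(\operatorname{tr}\mathcal S)^2-|\mathcal S|^2-Q(\nabla U,\nabla U)\Big]=\int_\Sigma N^3\Big[HU_n^2+k(\nabla z,\nabla z)+2U_n\,\mathcal Lz\Big].$$

Here $\mathcal S=\nabla^2U+d\ln N\otimes dU+dU\otimes d\ln N$ and $\mathcal Lz=N^{-2}\operatorname{div}_\Sigma(N^2\nabla z)$. We have integrated their last boundary term by parts.

Given $z$, solve the Dirichlet problem for $\operatorname{div}(N^2\nabla U)=0$, so that $\operatorname{tr}\mathcal S=0$. If $Q\ge0$, the left side is nonpositive. Completing the square in $U_n$, we obtain

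$$\int_\Sigma N^3\,k(\nabla z,\nabla z)\le\int_\Sigma N^3\,\frac{(\mathcal Lz)^2}{H}. \tag{5}$$

This type of argument is due to Miao and Wang [16] and Kolesnikov and Milman [17]. See also Kwong and Miao [18].

Second, Hijazi and Montiel [19] proved that if $\Omega$ is spin, $\mathrm{Scal}\ge0$ and $H>0$, then all Dirac eigenvalues of $\big(\Sigma,(H/2)^2\gamma\big)$ have modulus at least one. Orientable three-manifolds are spin, so this applies to our sources.

Suppose that $\Sigma$ is a sphere of revolution containing a band of $\Sigma_x$. On the band,

$$(H/2)^2\gamma=d\ell^2+f^2d\varphi^2,\qquad d\ell=\frac{\hat H}{2s}\,d\theta,\qquad f=\frac{\hat H\sin\theta}{2sw}.$$

Take a chiral spinor $f^{-1/2}\phi(\ell)e^{i\varphi/2}$ supported in the band. Its Rayleigh quotient gives

$$\int\phi^2\,d\ell\le\int\Big(\frac{d\phi}{d\ell}-\frac{\phi}{2f}\Big)^2d\ell . \tag{6}$$

The band $|\theta-\pi/2|\le\chi$ has length $\ell_0\ge\chi\min\hat H/s$. With $\phi=\sin(\pi\ell/\ell_0)$, the triangle inequality yields $1\le\pi/\ell_0+\max(1/2f)$. Therefore, on this band,

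$$\min\hat H\le\frac{\pi s}{\chi}+\max\frac{sw}{\sin\theta}. \tag{7}$$

### C. Surfaces of positive mean curvature

For $x<\delta$, the mean curvature of $\Sigma_x$ is negative near the poles. To use (5) and (6) in the oblate case, we must close an equatorial band of $\Sigma_x$ in a different way.

Consider a surface generated by a curve in the $(\xi,\theta)$ plane, with Euclidean curvature $\kappa_E$ and outward Euclidean normal $\nu$. Put $F=a^2w\sin\theta$ and $u=\delta/x$. Then

$$awH=\kappa_E+\partial_\nu\ln F,\qquad \partial_\xi\ln F=\hat H/s,$$

$$\partial_\theta\ln F=\cot\theta\Big(1+\frac{p\sin^2\theta}{s^2+\sin^2\theta}\Big)=\cot\theta\,\big(3-2u-\hat H/x\big). \tag{8}$$

Thus $H>0$ is a strict lower bound for $\kappa_E$ in terms of position and direction. Jumps of curvature, convex corners and convex tips on the axis can consequently be rounded off in arbitrarily small neighborhoods, keeping $H>0$.

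Let $1<x_0<\delta$, and define

$$\lambda=\frac{(\delta-1)^2}{3},\qquad c_0=\frac{e^{-6}}4,\qquad \zeta=\Big[\Big(\frac{s/x}{s_0/x_0}\Big)^{2\lambda}-1\Big]^{-1/2},\qquad J=\int_{x_0}^\infty\frac{\zeta\,dx}{xs}.$$

*If $J\le c_0/\delta$, there is a smooth sphere of revolution with $H>0$ which encloses every source of radius less than $x_0$ and contains the band*

$$x=x_0,\qquad |y|\le y_1:=\frac{c_0x_0}{2\delta}. \tag{9}$$

For the proof, we join $\Sigma_{x_0}$ to the polar caps of $\Sigma_{3\delta/2}$ along the walls $|y|=Y(x)$, where

$$Y=x\Big[\frac{c_0}{\delta}e^{4x/\delta}+\int_{x_0}^x\frac{\zeta\,dx}{xs}\Big],\qquad x_0\le x\le\frac{3\delta}2 .$$

The enclosed region is $\{x\le x_0\}\cup\{x\le3\delta/2,\ |y|\ge Y\}$. The caps have $H>0$ and meet the walls in convex corners.

The hypothesis gives $Y\le2c_0xe^{4x/\delta}/\delta\le x/(2\delta)$. On the walls and on the band between them, Eq. (2) then implies $G\ge3s^2/4$. Hence

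$$x\hat H\ge(x-\delta)^2+\tfrac34(x-1)^2\ge\tfrac37(\delta-1)^2>\lambda . \tag{10}$$

Put $Z=xY'-Y$ and $W^2=1+s^2Y'^2/(1-Y^2)$. On a wall, Eq. (8) becomes

$$awHW\sqrt{1-Y^2}=(4-2u)Y+\frac{Z\hat H}{x}+\frac{Z+s^2Z'/x}{W^2}. \tag{11}$$

Here $Z=Z_1+Z_2$, with $Z_1=4c_0x^2e^{4x/\delta}/\delta^2$ and $Z_2=\zeta x/s$.

The function $Z_1$ is increasing and satisfies $Z_1\ge2Y/u$. Since $\hat H/x\ge(1-u)^2$, the first term of (11) and the $Z_1$ terms add up to at least $2Y/u>0$.

For $Z_2$ we have

$$Z_2+\frac{s^2Z_2'}{x}\ge s\zeta'=-\frac{\lambda\zeta(1+\zeta^2)}{xs},\qquad W^2\ge1+\zeta^2 .$$

The $Z_2$ terms therefore contribute at least $(\zeta/s)(\hat H-\lambda/x)$, which is positive by (10).

As $x\to x_0$, the wall becomes tangent to $\Sigma_{x_0}$ and $W\sqrt{1-Y^2}\sim\zeta$. Thus $H$ stays bounded away from zero there. Rounding the junctions completes the proof.

We will verify the hypothesis with two estimates. In terms of $T=s/x$ we have $J=\int_{T_0}^1\zeta\,(1-T^2)^{-1/2}dT$. Splitting the integral at $T=AT_0$, with $A$ large, shows that

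$$J\to0\quad\text{as }x_0\to1,\quad\text{uniformly for }\lambda\text{ bounded away from zero}. \tag{12}$$

Moreover, $\ln(T^2/T_0^2)\ge T^2-T_0^2\ge x_0^{-1}(x_0^{-1}-x^{-1})$. Using $x/s\le x_0/s_0$ and $\int_0^\infty(e^v-1)^{-1/2}dv=\pi$, we find

$$J\le\frac{\pi x_0^2}{\lambda s_0}. \tag{13}$$

## IV. Matching under the null energy condition

### A. An interior solution

We first show that *any equipotential sphere with $k^+<0$ can be filled by an interior obeying the null condition.* We deform its metric to a round one along a collar, a familiar device in problems of scalar curvature [20].

Let $N_\Sigma$ be the value of the lapse on the sphere and $\tilde\gamma=\gamma/N_\Sigma^2$. Choose a round metric $\tilde\gamma_0>\tilde\gamma$. For $0\le\tau\le l$, set

$$ds^2=N^2(-dt^2+d\tau^2+\tilde\gamma_\tau),\qquad \tilde\gamma_\tau=\tilde\gamma_0+\frac\tau l(\tilde\gamma-\tilde\gamma_0),\qquad N=N_\Sigma e^{\Lambda(\tau-l)} .$$

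The optical second fundamental form $\tilde k=(\tilde\gamma-\tilde\gamma_0)/2l$ is negative definite. We fix $l$ so large that $k^->k^+$ at $\tau=l$.

By the conformal transformation law of the Ricci tensor, the null condition reads

$$\mathrm{Ric}(d\tau^2+\tilde\gamma_\tau)+2\Lambda^2d\tau^2-2\Lambda\tilde k\ge0 .$$

This holds for large $\Lambda$. So does $H^-=(\operatorname{tr}\tilde k+2\Lambda)/N_\Sigma>H^+$.

At $\tau=0$ the boundary is round, of some radius $r_1$, and has $k<0$. We close it with a ball of anti-de Sitter space of curvature radius $l_1$. This ball obeys the null condition and has $k>0$ and $H=2(r_1^{-2}+l_1^{-2})^{1/2}$. For small $l_1$ both shells are admissible, and Sec. III A produces a smooth source.

By (3), we conclude that $x_N=1$ for $1/2<\delta\le2$, and that $x_N\le\delta-1$ for $\delta>2$.

### B. The limiting case $\delta=1/2$

Here $\hat k_\varphi=x-1$ is positive, so an additional layer is needed. Freeze $a$, $s$ and $w(\theta)$ at their values on $\Sigma_x$, and consider

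$$ds^2=-N(\tau)^2dt^2+w^2\big(d\tau^2+A(\tau)^2d\theta^2\big)+A(\tau)^2\sin^2\theta\,d\varphi^2 .$$

Put $\kappa=A'/A$, $\nu=N'/N$, $j=\kappa-\nu$ and $L=\ln w$. The leaves have $H=2\kappa/w$ and $k=(j/w)\gamma$. The nonzero orthonormal components of $Q$ are

$$w^2Q_{nn}=R_1-\frac{L_{\theta\theta}+L_\theta\cot\theta}{A^2},\qquad w^2Q_{n\theta}=\frac{(\kappa+\nu)L_\theta}{A},$$

$$w^2Q_{\theta\theta}=R_2+\frac{L_\theta\cot\theta-L_{\theta\theta}}{A^2},\qquad w^2Q_{\varphi\varphi}=R_2,$$

where $R_1=-2\kappa'-2\kappa j$ and $R_2=A^{-2}-j'-(2\kappa+\nu)j$.

Differentiating $L$ gives

$$L_\theta\cot\theta-L_{\theta\theta}\ge\frac{2L_\theta^2}p,\qquad L_{\theta\theta}+L_\theta\cot\theta\le\frac{2p}{s^2}.$$

Since $p=3/4$, it follows that $Q\ge0$ whenever

$$R_2\ge0,\qquad R_1\ge\frac{3}{2s^2A^2}+\frac38(\kappa+\nu)^2. \tag{14}$$

We choose $A=a\varrho$, $d\tau=as\,d\varrho/\sqrt V$ and $j=sB(\varrho)/a$, with

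$$V=3-\frac83\varrho,\qquad \varrho^3B=\frac12-\mu\int_\varrho^1\frac{\varrho\,d\varrho}{\sqrt V}.$$

The lapse is fixed by $\nu=\kappa-j$ and continuity at $\varrho=1$. Because

$$\int_0^1\frac{\varrho\,d\varrho}{\sqrt V}=\frac7{8\sqrt3}>\frac12,$$

we can fix $\mu<1$ and $\varrho_1>0$, independent of $s$, such that $B(\varrho_1)<0$.

On $[\varrho_1,1]$ we then have $A^2R_2=1-\mu+O(s^2)$. The difference of the two sides in the second inequality of (14), multiplied by $s^2A^2$, equals

$$\frac V2-\varrho\frac{dV}{d\varrho}-\frac32+O(s^2)=\frac43\varrho+O(s^2).$$

Thus (14) holds for small $s$.

At $\varrho=1$, and for small $s$,

$$\hat H^-=\frac2{\sqrt3}>2x-1\ge\hat H^+,\qquad \hat k^-=\frac{s^2}2>x-1\ge\hat k^+_\theta,\ \hat k^+_\varphi .$$

The shell is therefore admissible. At $\varrho_1$ we have $k<0$, and the preceding construction completes the interior. Hence $x_N=1$ also for $\delta=1/2$.

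### C. The minimum radius

Let $\delta<1/2$. We apply (5) on $\Sigma_x$ with $z=v(\theta)\cos\varphi$, where $v\not\equiv0$ is fixed and supported away from the poles. This gives

$$\int\Big(\frac{\hat k_\varphi v^2}{\sin\theta}+\frac{\hat k_\theta\sin\theta\,v'^2}{w^2}\Big)d\theta\le\int\frac{s^2w^2\sin\theta}{\hat H}\Big[\frac{(v'\sin\theta/w)'}{w\sin\theta}-\frac{v}{\sin^2\theta}\Big]^2d\theta .$$

As $s\to0$, on the support of $v$ we have $w\to\infty$, $sw\to0$ and $\hat H\to(1-\delta)^2$, while $w'/w$ remains bounded. The right side tends to zero. The left side tends to $(1-2\delta)\int v^2d\theta/\sin\theta>0$. Therefore $x_N>1$.

Let now $\delta>2$, and take $x_0=1+\epsilon(\delta-2)$ with $\epsilon<1/4$. Then

$$2\epsilon(\delta-2)\le s_0^2\le\epsilon\delta(\delta-2).$$

For $\delta\ge1/\epsilon$, Eq. (13) gives $\delta J\le12\pi(s_0+s_0^{-1})/\delta\le24\pi\sqrt\epsilon$. This is less than $c_0$ if $\epsilon$ is a small absolute constant. In the remaining bounded range of $\delta$, Eq. (12) gives $J\le c_0/\delta$ for a possibly smaller absolute $\epsilon$. So the surface of Sec. III C exists.

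On this surface, choose an axisymmetric $z$ with $z_\theta=wv/\sin\theta$, where $v$ is supported in the band (9). Since $z$ is locally constant off the band, Eq. (5) reduces to

$$\int\frac{\hat k_\theta v^2}{1-y^2}\,dy\le s_0^2\int\frac{v_y^2}{\hat H}\,dy .$$

On the band, $\hat H\ge(\delta-x_0)^2/x_0\ge\delta^2/(4x_0)$ and $\hat k_\theta\ge\delta(\delta-2x_0)/x_0>0$. Taking $v=\cos(\pi y/2y_1)$, we obtain

$$\delta(\delta-2x_0)\le\frac{4\pi^2s_0^2}{c_0^2},\qquad\text{and hence}\qquad 1-2\epsilon\le\frac{4\pi^2\epsilon}{c_0^2}.$$

This is false for small $\epsilon$. Thus $x_N-1\ge c(\delta-2)$, and statement (A) is proved.

## V. Matching under the weak energy condition

### A. An interior with a flat core

For $x>\max(1,\delta)$, the sphere $\Sigma_x$ has positive Gauss curvature and bounds a convex body of revolution in Euclidean space. This is the shell of Saito and Yoshida [12], where the factor $13/12$ found below already appears. We include the calculation because the smoothing requires strict inequalities and because we need the behavior at small $s$.

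The flat side has $\kappa_0^-=0<\kappa_0^+$ and

$$\hat h_\varphi^-=b,\qquad \hat h_\theta^-=G/b,\qquad b^2=s^2\Big(1+\frac{w^2-1}{\sin^2\theta}\Big).$$

The function $w^2$ is concave or convex in $\sin^2\theta$, according to the sign of $p$. Therefore $b$ lies between its polar value $\sqrt{x^2-\delta^2}$ and its equatorial value $x(s/x)^{\delta^2}$. In particular, $0<b<x$.

With $\Theta=G(1/b-1/x)>0$, Eq. (1) gives

$$8\pi\hat\sigma=\Theta+b-\frac{(x-\delta)^2}x,$$

$$8\pi(\hat\sigma+\hat P_\theta)=\Theta+\frac{\delta(2x-\delta)}x,\qquad 8\pi(\hat\sigma+\hat P_\varphi)=b-x+2\delta . \tag{15}$$

If $b>(x-\delta)^2/x$, all three quantities are positive. We then obtain a smooth source obeying the weak and strong conditions.

For $\delta\ge1$ this criterion holds whenever $x>\delta$, since $b\ge\sqrt{x^2-\delta^2}>x-\delta$. In this case convexity also gives

$$\frac{w^2-1}{\sin^2\theta}\le\frac{pw^2}{s^2+\sin^2\theta}\le\frac{p\cos^2\theta}{s^2+\sin^2\theta},$$

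that is, $b^2\le G$. Writing $b_1=b/x$, we find

$$8\pi(\hat\sigma-\hat P_\theta)/x\ge3b_1-b_1^2-2+2u-u^2,$$

$$8\pi(\hat\sigma-\hat P_\varphi)/x\ge3b_1-2b_1^2-1+2u-2u^2 .$$

Both bounds are concave in $b_1$ and positive at $b_1=1$. At $b_1=\sqrt{1-u^2}$ both equal $3\sqrt{1-u^2}-3+2u$, which is positive for $u<12/13$. Hence

$$x_W\le\delta,\qquad x_D\le\tfrac{13}{12}\delta\qquad(\delta\ge1). \tag{16}$$

For $\delta<1$, the criterion becomes $s/x>(1-\delta/x)^{2/\delta^2}$. Since $x-1\le s^2/2$, it follows from

$$s>xE\exp\frac{s^2}{\delta(1-\delta)}. \tag{17}$$

Notice that $E\le1-\delta$ and $E\le e^{-2/\delta-1}\le e^{-3}\delta$. At $s=2E$ the exponent in (17) is below $1/5$ and $x<1.01$, so $s_W\le2E$. As $\delta\to0$, Eq. (17) holds at $s=(1+\epsilon)E$ for every fixed $\epsilon>0$.

Finally, let $\delta\to1^-$. Then $x<2\delta$ at the radii in question, and only the sign of $\sigma$ matters. From $G\ge s^2$ and $s^2/b+b\ge2s$ we get

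$$8\pi\hat\sigma\ge2s-\frac{s^2+(x-\delta)^2}{x}.$$

For $\delta$ close to $1$, this is positive at $s=(\frac12+\epsilon)(1-\delta)^2$.

### B. A slightly oblate interior

For small $\eta=\delta-1>0$, the flat core reaches only $x-1=\eta$. We now construct an interior that reaches $x-1\sim\eta^4/8$.

Fix $0<\rho<\rho'<1$ and let $s=\eta^2/2\rho$. Use units in which $a=1$ on $\Sigma_x$, and put $\epsilon=\eta\ln(1/\eta)$. By (1) and (2), as $\eta\to0$,

$$w=1+O(\epsilon),\qquad H^+\le2\rho+o(1),\qquad k^+\le-(1+o(1))\,\gamma/s .$$

Let $g_0=d\tau^2+r(\tau)^2d\Omega^2$, $0\le\tau\le\tau_1$, be a fixed collar of a convex ball in a round three-sphere. Here $\tau$ increases inward, and $\tau=0$ is a unit sphere with $H=2\rho'$. The scalar curvature $\mathrm{Scal}_0$ is a positive constant, and all leaves have $H\ge2\rho'$.

Near each pole, use the coordinates $\tau$ and $X=\sin\theta(\cos\varphi,\sin\varphi)$, and define

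$$R^2=|X|^2+(\tau+s)^2,\qquad v=\frac\tau R-\frac{\tau^2}{4R^2}.$$

Away from the poles we continue $R$ as a function bounded above and below. The Euclidean Laplacians satisfy

$$-\Delta v=\frac1{2R^2}+\frac{2(\tau+s)}{R^3}\Big(1-\frac\tau R\Big)+\frac{\tau^2}{2R^4}\ge\frac1{2R^2},\qquad \Delta_XR\ge\frac1R .$$

With $\alpha=\epsilon^{1/2}$ and $\beta=\epsilon^{3/4}$, we take

$$g=g_0+\vartheta_0\big[2\alpha\,d\tau\,dR+2\beta v\,(d\tau^2+dX^2)\big]+\vartheta\Big(\frac{\tau}{\sqrt{s^2+\sin^2\theta}}\Big)(w^2-1)\,d\theta^2 .$$

The fixed cutoff $\vartheta_0$ equals one near the poles of $\tau=0$, and the fixed cutoff $\vartheta$ equals one near zero. Their supports are so small that $g=g_0$ near $\tau_1$. The metric $g$ is smooth and induces $\gamma$ on $\tau=0$.

For $i\le2$, the $i$th derivatives of the three perturbations are $O(\alpha R^{-i})$, $O(\beta R^{-i})$ and $O(\epsilon R^{-i})$, respectively. Near a pole, $g_0$ differs from the Euclidean metric by $O(R)$.

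The first perturbation is the Lie derivative of the Euclidean metric along $\alpha R\,\partial_\tau$. It therefore contributes nothing to the Euclidean linearized curvature, but it adds $\alpha\Delta_XR$ to the mean curvature of the leaves. The second adds $-4\beta\Delta v$ to the scalar curvature. Quadratic terms in the curvature are $O(\epsilon/R^2)$. Consequently,

$$\mathrm{Scal}\ge\mathrm{Scal}_0+\frac{2\beta}{R^2}-O\Big(\frac\alpha R+\frac\epsilon{R^2}\Big),\qquad H\ge2\rho'+\frac\alpha R-O\Big(\alpha+\frac\beta R\Big),$$

$$|\mathrm{Ric}|=O(1+\beta/R^2),\qquad |\nabla^2\tau|=O(1+\alpha/R).$$

Since $\epsilon\ll\beta\ll\alpha\ll\sqrt\beta$, we have $\mathrm{Scal}>0$ and $H\ge2\rho'-o(1)+\alpha/2R$ for small $\eta$.

Choose $N=N_\Sigma e^{-\Lambda\tau}$ with $\Lambda=1/2s$. Then

$$Q=\mathrm{Ric}+\Lambda^2\big(|d\tau|^2g-d\tau^2\big)-\Lambda\big(g\,\Delta\tau-\nabla^2\tau\big).$$

Because $R\ge s$, the quantity $\omega=1+\alpha/R$ is $o(\Lambda)$, and $|\mathrm{Ric}|=o(\Lambda\omega)$. The blocks of $Q$ behave as follows.

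- The normal component is $\mathrm{Ric}_{nn}+\Lambda|d\tau|H$, which exceeds a fixed positive multiple of $\Lambda\omega$.
- The tangential block is at least $\Lambda^2/2$.
- The mixed components are $O(\Lambda\omega)$, so their squares are $o(\Lambda^3\omega)$.

Thus $Q>0$, and the weak energy condition holds in the collar.

At $\tau=0$ we have $H^->H^+$ and $k^-=-(\frac12+o(1))\gamma/s>k^+$. At $\tau_1$ we insert a flat ball, which has larger $H$ than the collar and $k^->0>k^+$. Both shells are admissible. Letting $\rho\to1$ and including the prolate result of Sec. V A, we conclude that

$$\limsup_{\delta\to1}\frac{s_W}{(\delta-1)^2}\le\frac12 . \tag{18}$$

### C. The minimum radius

Consider first $\delta<1$, where $\hat H\ge(1-\delta)^2=E^{\delta^2}$ on every $\Sigma_x$. With $s_1=s/\sin\theta\le1$ we have

$$\frac{sw}{\sin\theta}=s_1^{\delta^2}(1+s_1^2)^{p/2}\le s_1^{\delta^2}+\frac{s_1^2}2 .$$

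Insert $s=c_1E$, with $c_1<\cos\chi$, into (7). Using $v^{\delta^2}\le1-\delta^2(1-v)$, we obtain

$$1-\frac{c_1}{\cos\chi}\le\Big(\frac{\pi c_1}{\chi}+\frac E2\Big)\frac{E^p}{\delta^2}. \tag{19}$$

Now $E^p\le e^{-2(1/\delta-\delta)}\le\delta^2$. Hence (19) fails for $\chi=\pi/3$ and $c_1=1/6$, which proves $s_W\ge E/6$. As $\delta\to0$, its right side tends to zero for every fixed $\chi$ and $c_1$. Together with (17), this gives $s_W/E\to1$.

Next, let $\delta\to1$ and $s=(\delta-1)^2/2\rho$, with fixed $\rho>1$. Away from the poles, $w\to1$ and $\hat H/2s\to\rho$. Suppose that (6) is available on every fixed band that excludes the poles. Its limit is

$$\rho^2\int\phi^2d\theta\le\int\Big(\phi'-\frac{\phi}{2\sin\theta}\Big)^2d\theta .$$

For $\phi=\sqrt{\sin\theta}\,\cos(\theta/2)$ the two integrals are equal. Logarithmic cutoffs at the poles change them by arbitrarily little. This contradicts $\rho>1$.

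For $\delta<1$, inequality (6) is available on $\Sigma_x$ itself. For $\delta=1+\eta$, we modify $\Sigma_x=\{\xi=\xi_0\}$ in an arbitrarily small fixed cap $\theta<\theta_1$, and symmetrically at the other pole. We replace it there by the nonconstant solution of

$$\frac{d\xi}{d\theta}=-\eta\,\min\Big\{\sqrt{\ln(\xi/\xi_0)},\,2\Big\},\qquad \xi(\theta_1)=\xi_0 .$$

By (8), the mean curvature of this graph has the sign of

$$-\frac{\xi_{\theta\theta}}{1+\xi_\theta^2}+\frac{\hat H}s-\xi_\theta\,\partial_\theta\ln F .$$

The part with $\xi\le e^4\xi_0$ has angular width $O(\eta)$, so $G>0$ there. On it, $\xi_{\theta\theta}=\eta^2/2\xi$, while $\hat H/s\ge(1+o(1))\eta^2/\xi$ and the last term is nonnegative.

On the remaining part, $\xi_{\theta\theta}=0$, and Eq. (2) gives $\hat H/s\ge-\frac12|p|\cot\theta$. The last term is at least $2\eta(1-|p|)\cot\theta$. Since $|p|\sim2\eta$, we have $H>0$ on both parts. After rounding the junctions and the convex tip, (6) applies. In view of (18),

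$$\lim_{\delta\to1}\frac{s_W}{(\delta-1)^2}=\frac12 . \tag{20}$$

Finally, let $\delta$ range over a compact subset of $(1,\infty)$. By (12), the surface of Sec. III C exists uniformly for small $s_0$. On the band (9) we have $\hat H\ge\lambda/x_0$ and $w\le1$, so (7) fails as $s_0\to0$. Thus $s_W$ is bounded below on such sets.

For $\delta\ge3$, statement (A) gives $s_W\ge x_N-1\ge c(\delta-2)$. Combining these bounds with (16) and (20) proves statement (B).

### D. Comparison with the $C^3$ matching

In the equatorial plane, two of the curvature eigenvalues are, up to an overall sign, the tangential eigenvalues of $\nabla^2N/N$:

$$\lambda_\varphi=\frac{\delta(x-\delta)}{(aws)^2},\qquad \lambda_\theta=\frac{\delta\,[s^2-\delta(x-\delta)]}{x\,(aws)^2},$$

$$(aws)^2=m^2x^{2-2\delta^2}(x-1)^{\delta^2-\delta+1}(x+1)^{\delta^2+\delta+1}.$$

Both vanish at infinity. Any extremum of either is a lower bound for the repulsion radius.

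For $\delta<1$, the eigenvalue $\lambda_\theta$ has a zero at which $s^2=\delta(x-\delta)>\delta(1-\delta)>4E^2$. It therefore has an extremum outside the source with $s=2E$ constructed in Sec. V A.

For $\delta>1$, the eigenvalue $\lambda_\varphi$ has a maximum at $x=\delta+d$, where $d$ is the positive root of

$$(\delta^2-1)(\delta-d)=3d^2(\delta+d).$$

This lies beyond the first bound in (16). It also lies beyond the second when $\delta^2>528/515$, in particular for $\delta\ge1.02$. This proves statement (C).

In the example $q=-2$ of Ref. [3], the maximum is at $r\approx5.1m$. Smooth sources exist for $r>3m$ under the null condition, for $r>4m$ under the weak and strong conditions, and for $r>4.25m$ under the dominant condition.

## VI. Conclusions

In this work, we bounded the size of a static mass with quadrupole from both sides, using only regularity and an energy condition. The lower bounds hold for every smooth static source. The upper bounds are realized by smooth interiors.

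The null condition forces a gap between the source and the singularity exactly when $\delta<1/2$ or $\delta>2$. The weak condition forces a gap for every nonzero quadrupole. For a slightly deformed mass, prolate or oblate, Eq. (20) gives the minimum radius

$$r_W=2m+\frac{mq^4}{8}\,\big(1+o(1)\big).$$

The repulsion radius is always larger, so it is not the minimum matching radius for these sources.

Several questions remain open. We have not found $x_W$ in closed form at intermediate $\delta$, and the oblate constants are not optimal. We have no lower bound for $x_D$ beyond $x_W$. Our interiors are anisotropic, with the stress tensor defined by Einstein's equations, and we have not derived them from a matter model or studied their stability.
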